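\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calg}{\mathcal{G}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\ze}{\varepsilon}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Snake graph calculus for higher dimer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}anak\c{c}\i{} and Schiffler resolved crossings of snake graphs and band graphs by bijections between sets of perfect matchings. We extend these bijections to $m$-dimer covers, for every $m\ge1$ and every crossing overlap, including overlaps that wind around a band graph any number of times. For two crossing graphs, the two terms of the classical resolution embed disjointly, and they account for all covers only when $m=1$.

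For a self-crossing whose two overlaps have $r$ tiles and are shifted by $a$ tiles, the second part of the resolution is positive if $r<a$ and negative if $r>m(a-1)+1$. We prove that both bounds are sharp, and that for generic labels our bijection leaves as few covers unmatched as possible.
\end{abstract}

\maketitle

\section{Introduction}

Snake graph calculus is a set of rules for rewriting unions of snake graphs and band graphs. It was developed by \c{C}anak\c{c}\i{} and Schiffler \cite{CS,CS2,CS3} as a combinatorial counterpart of the skein relations \cite{MW} in cluster algebras from surfaces. Its central theorem \cite[Theorem 4.8]{CS3} starts from a pair of crossing graphs, or a self-crossing graph, $\calg_{12}$. It gives a bijection between the perfect matchings of $\calg_{12}$ and those of a resolution with two terms $\calg_{34}$ and $\calg_{56}$. In terms of generating functions,
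\begin{equation}\label{eq1}
Z_1(\calg_{12})=Z_1(\calg_{34})\pm y_{56}\,Z_1(\calg_{56}),
\end{equation}
where $y_{56}$ is a monomial.

Perfect matchings are the case $m=1$ of $m$-dimer covers, in which every vertex is covered $m$ times. On snake graphs these were studied by Musiker, Ovenhouse, Schiffler and Zhang \cite{MOSZ} and by Burcroff, Ovenhouse, Schiffler and Zhang \cite{BOSZ}, and on band graphs by Kang and Lei \cite{KL}. Their generating functions $Z_m$ are computed by matrices of size $m+1$, so the identities for $2\times2$ matrices behind (\ref{eq1}) are not available. In fact no identity of the shape (\ref{eq1}) holds for all $m$, see Remark \ref{rem nogo}. The purpose of this paper is to find what replaces it.

Our first result, Theorem \ref{thm main}, is an explicit bijection for every $m$ and every crossing overlap. For two crossing graphs, and for a self-crossing whose two overlaps do not touch, it gives
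\begin{equation}\label{eq2}
Z_m(\calg_{12})=Z_m(\calg_{34})+y_{56}^m\,Z_m(\calg_{56})+Z(\calr_m).
\end{equation}
Here $\calr_m$ is a set of covers described by linear inequalities, and $\calr_1$ is empty. For the remaining self-crossings, the two overlaps have $r$ tiles and are shifted by $a\le r$ tiles, and we obtain
\begin{equation}\label{eq3}
Z_m(\calg_{12})=Z_m(\calg_{34})-Z(\cale_m)+Z(\caln_m).
\end{equation}
If $r>a$, the set $\cale_m$ contains the covers of $\calg_{56}$. If $r>m(a-1)+1$, the set $\caln_m$ is empty. Self-crossing bracelets are treated in Proposition \ref{prop brac}.

For $m=1$, the ranges $r<a$, $r=a$ and $r>a$ are the three cases into which \cite{CS3} divides self-crossings in the same direction, and we recover the theorem proved there. Even in this case we obtain somewhat more. The two copies of a self-overlap need not meet in a connected subgraph, as is required in \cite[Section 2.5]{CS3}. Moreover the bijection is explicit for band graphs with $r=a$, where \cite{CS3} argues indirectly through other identities.

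One would like the last two terms of (\ref{eq3}) to combine into an expression of one sign, as they do for $m=1$. Our second result says that they do not. Theorem \ref{thm cancel} shows that, for generic labels and the weight which records the height of each tile, no term of $\caln_m$ cancels. Theorem \ref{thm sharp} shows that both signs occur for every triple $(m,a,r)$ with $a\le r\le m(a-1)+1$. It also determines the self-crossing snake graphs with $r>a$ whose resolution has one sign for all $m$.

Earlier extensions of the calculus keep $m=1$ and enlarge the class of curves. Banaian, Kang and Kelley \cite{BKK} and Tsironis \cite{Ts} treat tagged arcs on punctured surfaces. We use the translation into posets found in \cite{MSW2,CaSc,BKK}. For general $m$, the closest result is the cell transfer theorem of Lam and Pylyavskyy \cite[Theorem 3.6]{LP}. Applied to the tree obtained by glueing two snake graphs along their overlap, it shows that $Z_m(\calg_{12})-Z_m(\calg_{34})$ has nonnegative coefficients in the case of two snake graphs. Related statements are \cite[Theorem C]{BOSZ} and, for chains, the exact formulas of \cite{LP2}. These results do not apply when the overlap meets itself.

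Switching at the first possible position is the method of \cite{CS}, and goes back to the lattice path argument of Lindstr\"om, Gessel and Viennot \cite{GV}. On a self-overlap it is a form of loop erasure, compare \cite{F}. The new difficulty is that, once the overlap winds, a switch changes the part of the overlap that has already been examined, so that the operation is no longer an involution. Lemma \ref{lem mono} shows that it remains injective in one direction. We do not treat graftings, which have no overlap, and we do not construct a snake ring for $m\ge2$.

In section \ref{sect 2}, we describe higher dimer covers by height functions and define crossing overlaps. Section \ref{sect 3} contains the resolutions and section \ref{sect 4} the bijection. We complete the comparison with perfect matchings in section \ref{sect 5}, and we study the sign of a self-crossing in section \ref{sect 6}.

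\section{Abstract snake graphs and abstract band graphs}\label{sect 2}

We refer to \cite[Section 2]{CS3} for snake graphs, band graphs and sign functions. Every tile $v$ carries a label $\ell(v)$ from an arbitrary set. An unlabeled graph is one in which all labels are equal. We fix an integer $m\ge1$.

\subsection{Height functions}
Let $\calg$ be a snake or band graph with a sign function. Its \emph{diagram} has the tiles as vertices. Two consecutive tiles $i$ and $i+1$ are joined by an arrow $i\to i+1$ if their common edge has sign $+$, and by an arrow $i\leftarrow i+1$ otherwise. The diagram of a snake graph is a path. That of a band graph is a cycle, possibly of length one or two. We identify a union of such graphs with its diagram. An arrow on a walk has \emph{sign} $+$ if the walk follows its direction, and sign $-$ otherwise.

A \emph{height function} is a map $h$ from the vertices to $\{0,\dots,m\}$ such that $h(v)\le h(v')$ for every arrow $v\to v'$. Let $\Omega_m(\calg)$ be the set of height functions. We use the weights
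\[
y(h)=\prod_{\text{tiles }v} y_{\ell(v)}^{h(v)}\qquad\text{and}\qquad w(h)=\prod_{\text{tiles }v} z_{\ell(v),h(v)} .
\]
The second one specializes to the first. We write $Z(X)$ and $W(X)$ for the sums of these weights over a set $X$, and $Z_m(\calg)$ and $W_m(\calg)$ when $X=\Omega_m(\calg)$.

We also allow unlabeled \emph{frozen} vertices, whose height is prescribed to be $0$ or $m$. An end of a snake graph can be \emph{completed} by an arrow from a vertex frozen at $0$, or by an arrow to a vertex frozen at $m$. Neither changes the set of height functions. By \emph{duality} we mean reversing all arrows and replacing $h$ by $m-h$.

\subsection{Higher dimer covers}
An $m$-dimer cover is a multiset of edges that covers every vertex $m$ times. On a snake graph, which is bipartite, it is a sum of $m$ perfect matchings by K\"onig's theorem. On a band graph we only consider the \emph{good} covers, by which we mean the sums of $m$ good perfect matchings; compare \cite{KL}. The following correspondence is known, see \cite{MOSZ,BOSZ,KL}.

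\begin{prop}
The (good) $m$-dimer covers of $\calg$ are in bijection with $\Omega_m(\calg)$. For $m=1$, the weight $y(h)$ is the height monomial of the matching.
\end{prop}

\begin{proof}
By \cite[Section 5]{MSW2}, the (good) perfect matchings are the vectors $P_-+\sum_v h(v)\partial_v$ with $h\in\Omega_1(\calg)$. Here $P_-$ is the minimal matching and $\partial_v$ is an alternating sum of the four edges of the tile $v$. This includes the band graphs whose interior edges all have the same sign, since their only good matchings are the two boundary matchings.

A sum of $m$ elements of $\Omega_1$ lies in $\Omega_m$. Conversely, $h\in\Omega_m$ is the sum of the indicator functions of the sets $\{h\ge j\}$ for $1\le j\le m$. So the covers are the vectors $mP_-+\sum_v h(v)\partial_v$ with $h\in\Omega_m(\calg)$. The $\partial_v$ are linearly independent, because every tile has an edge of its own.
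\end{proof}

\subsection{Crossing overlaps}
Let $\calg$ be a union of snake and band graphs, with ends completed where necessary.

\begin{defn}\label{def overlap}
An \emph{overlap of length} $r\ge1$ is a pair of walks without backtracking $p_0,\dots,p_{r+1}$ and $p'_0,\dots,p'_{r+1}$, called its \emph{tracks}, whose arrows $c_0,\dots,c_r$ and $c'_0,\dots,c'_r$ satisfy the following conditions.
\begin{itemize}
\item[(i)] For $1\le k\le r$, the vertices $p_k$ and $p'_k$ are different tiles with the same label.
\item[(ii)] For $0<k<r$, the arrows $c_k$ and $c'_k$ have the same sign.
\item[(iii)] The arrow $c_0$ has sign $+$ and $c'_0$ has sign $-$. The arrows $c_r$ and $c'_r$ have opposite signs.
\item[(iv)] At least one of $p_0,p'_0$ is a tile, and so is at least one of $p_{r+1},p'_{r+1}$.
\end{itemize}
The overlap is \emph{crossing} if $c_r$ has sign $-$, and \emph{non-crossing} otherwise.
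\end{defn}

For unlabeled graphs and for graphs from surfaces, this expresses the crossing condition of \cite{CS,CS2,CS3} in terms of diagrams. A track may run around a band graph several times. We discard the components that do not meet the tracks.

We call $p_k,p'_k$ with $1\le k\le r$ the \emph{inner} vertices, and the four ends of the tracks the \emph{outer} vertices. The overlap is \emph{separated} if the $2r$ inner vertices are distinct and none of them is an outer vertex. As in \cite{CS3}, a self-overlap in the opposite direction is required to be separated. If an overlap is not separated, its tracks therefore lie in different components, or run through one component in the same direction. We then call it \emph{periodic}. In all cases $c_k\ne c'_k$.

\section{Resolutions}\label{sect 3}

\subsection{The graph $\calg_{34}$}
Let $\calg$ have an overlap, crossing or not. For $0\le k\le r$ we define a diagram $\calg^{(k)}$ on the same vertices.
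\begin{itemize}
\item[-] If $k<r$, exchange the ends of $c_k$ and $c'_k$ at $p_{k+1}$ and $p'_{k+1}$.
\item[-] If $k>0$, exchange the ends of $c_k$ and $c'_k$ at $p_k$ and $p'_k$.
\end{itemize}
For $0<k<r$ these are two descriptions of the same diagram, by condition (ii).

\begin{lem}\label{lem iso}
For $1\le k\le r$, the transposition of $p_k$ and $p'_k$ is a label preserving isomorphism $\calg^{(k-1)}\to\calg^{(k)}$.
\end{lem}

\begin{proof}
Each of the two tiles carries two ends of arrows, one by which the track enters and one by which it leaves. The entering ends have been exchanged in $\calg^{(k-1)}$, and the leaving ends in $\calg^{(k)}$. Exchanging the names of the tiles turns one operation into the other.
\end{proof}

We use these isomorphisms to identify all $\calg^{(k)}$ with one graph $\calg^*$. For $0\le k\le r$, let $q_k,q'_k$ be the vertices $p_k,p'_k$ of $\calg^{(k)}$. Let $q_{r+1},q'_{r+1}$ be the vertices $p'_{r+1},p_{r+1}$ of $\calg^{(r)}$. The two new arrows of $\calg^{(k)}$ join $q_k$ to $q_{k+1}$ and $q'_k$ to $q'_{k+1}$. Thus $q$ and $q'$ are the tracks of an overlap in $\calg^*$. It has the same signs as the original one, except that the last two are interchanged. Hence exactly one of the two overlaps is crossing. Exchanging the same ends again gives $(\calg^*)^{(k)}=\calg$.

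\begin{defn}
If $\calg_{12}$ has a crossing overlap, we put $\calg_{34}=\calg_{12}^*$.
\end{defn}

\subsection{Periodic overlaps}\label{sect periodic}
Suppose that the overlap is periodic. If its tracks lie in one component, then passing to $\calg^*$ splits off a band graph. If they lie in two components, then one of these is a band graph, and passing to $\calg^*$ joins them. So one of $\calg,\calg^*$ is a connected graph $J$, and the other is a union $S=A\sqcup B$ in which $A$ is a band graph. Either of $J$ and $S$ may be the crossing one.

Number the vertices of $J$ consecutively in the direction of the tracks, modulo the number $d$ of tiles if $J$ is a band graph. Do this so that the tracks are $k\mapsto k$ and $k\mapsto k+a$ with $a\ge1$. Put $b=d-a$ for a band graph, where we may arrange that $a\le b$, and put $b=\infty$ for a snake graph. We call $a$ the \emph{shift}. That the overlap is not separated means $r\ge a$.

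By duality we always assume that $p_k=k+a$ and $p'_k=k$. If $\ze_j$ is the sign of the step from $j$ to $j+1$, then
\begin{equation}\label{eq signs}
\ze_0=-,\qquad \ze_a=+,\qquad \ze_j=\ze_{j+a}\ \ (0<j<r),\qquad \ze_r\ne\ze_{r+a}.
\end{equation}
For a band graph we have $r<d$, since otherwise the sequence $(\ze_j)$ and its rotation by $a$ would differ in exactly one place.

In $J^{(k)}=S$, the tiles $k+1,\dots,k+a$ form $A$ and the other vertices form $B$. Number the vertices of $A$ modulo $a$, and those of $B$ modulo $b$ or by integers, so that both tracks are $j\mapsto j$. A function $\zg$ on the vertices of $J$ is also a function on the vertices of $J^{(k)}$. As such it is the pair $(\za,\zb)$ of functions on $A$ and $B$ given by
\begin{equation}\label{eq ab}
\za_j=\zg(j)\quad(k<j\le k+a),\qquad\qquad \zb_j=\zg(j)\quad(k-b<j\le k),
\end{equation}
and by $\zb_j=\zg(j+a)$ for $j>k$ if $b=\infty$. The track in $A$ is the one that starts with the sign $+$.

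If $r=a$, the first and the last arrow of the track in $A$ coincide. Then $S$ is non-crossing, so $\calg_{12}=J$. In the notation of \cite{CS3}, the cases $r=a$ and $r>a$ of a self-overlap are $s'=t+1$ and $s'\le t$.

\subsection{The graph $\calg_{56}$}
We define $\calg_{56}$ together with an injective map $\iota$ on $\Omega_m(\calg_{56})$.

\emph{Case 1. The overlap is separated.} Delete the inner vertices of $\calg_{12}$, and add the arrows $p'_0\to p_0$ and $p'_{r+1}\to p_{r+1}$. The map $\iota\colon\Omega_m(\calg_{56})\to\Omega_m(\calg_{12})$ extends a height function by $m$ on $p_1,\dots,p_r$ and by $0$ on $p'_1,\dots,p'_r$. Put $n=r$.

If an outer vertex is frozen, the new arrow fixes the heights on a zigzag at the end of a snake graph. These are the tiles that \cite{CS3} removes as predecessors or successors of an edge.

\emph{Case 2. The overlap is periodic and $r>a$.} In $B$, the step from $0$ to $1$ has sign $-$. The step from $a$ to $a+1$ has the same sign as in $A$, which is $+$. In particular $b>a$. Let $\calg_{56}$ be obtained from $B$ by deleting the tiles $1,\dots,a$ and adding an arrow $0\leftarrow a+1$. The map $\iota\colon\Omega_m(\calg_{56})\to\Omega_m(S)$ extends a height function by $m$ on $A$ and by $0$ on the deleted tiles. Put $n=a$.

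In both cases $\iota$ multiplies $w$ by $\prod_{k=1}^n z_{\ell(p_k),0}\,z_{\ell(p_k),m}$. It therefore multiplies $y$ by $y_{56}^m$, where $y_{56}=\prod_{k=1}^n y_{\ell(p_k)}$.

\section{Higher dimer covers of a resolution}\label{sect 4}

\subsection{Switching position}
Let $\calg$ have an overlap and let $h\in\Omega_m(\calg)$. We call $k\in\{0,\dots,r\}$ a \emph{switching position} of $h$ if $h$ is also a height function on $\calg^{(k)}$. Write $u_k=h(p_k)$ and $v_k=h(p'_k)$.

\begin{lem}\label{lem pos}
\begin{itemize}
\item[(a)] The position $0$ is not switching if and only if $u_0>v_1$ or $u_1>v_0$. In that case $u_1>v_1$.
\item[(b)] A position $0<k<r$ is not switching if and only if
\[
u_k>v_{k+1}\quad\text{and}\quad u_{k+1}>v_k,
\]
or the same holds with $u$ and $v$ interchanged. In the first case both $u_k$ and $u_{k+1}$ are larger than both $v_k$ and $v_{k+1}$.
\item[(c)] For a crossing overlap, the position $r$ is not switching if and only if $u_{r+1}>v_r$ or $u_r>v_{r+1}$. In that case $u_r>v_r$. For a non-crossing overlap the same holds with $u$ and $v$ interchanged.
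\end{itemize}
Consequently, if there is no switching position less than $k$, where $k\le r$, then $u_j>v_j$ for $1\le j\le k$. For a non-crossing overlap, every height function has a switching position.
\end{lem}

\begin{proof}
(a) We have $u_0\le u_1$ and $v_1\le v_0$. The new arrows require $u_0\le v_1$ and $u_1\le v_0$. If either inequality fails, then $u_1>v_1$. Part (c) is the same statement at the other end.

(b) By symmetry, let the sign be $+$. The new arrows require $u_k\le v_{k+1}$ and $v_k\le u_{k+1}$. The first inequality fails exactly when $v_k\le v_{k+1}<u_k\le u_{k+1}$, and the second one is symmetric.

The first consequence follows from (a) and (b) by induction. A height function without switching position thus has $u_r>v_r$, which contradicts (c) for a non-crossing overlap.
\end{proof}

\subsection{Switching operation}
Let $k$ be the first switching position of $h$. We define $\varphi(h)\in\Omega_m(\calg^*)$ to be $h$, regarded as a height function on $\calg^{(k)}$. Then $w(\varphi(h))=w(h)$, and $k$ is a switching position of $\varphi(h)$. It need not be the first one.

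\begin{defn}
A height function $h$ with first switching position $k$ is \emph{regular} if $k$ is also the first switching position of $\varphi(h)$, and \emph{exceptional} otherwise. A height function without switching position is neither.
\end{defn}

If $h$ is regular, then so is $\varphi(h)$, and $\varphi(\varphi(h))=h$. Hence
\begin{equation}\label{eq reg}
\varphi\colon\{h\in\Omega_m(\calg)\mid h\text{ regular}\}\longrightarrow\{h\in\Omega_m(\calg^*)\mid h\text{ regular}\}
\end{equation}
is a bijection that preserves $w$. It remains to understand the other height functions.

\subsection{Four lemmas}

\begin{lem}\label{lem sep}
For a separated overlap, neither $\calg$ nor $\calg^*$ has an exceptional height function.
\end{lem}

\begin{proof}
Realize $\calg^*$ as $\calg^{(r)}$. Since the overlap is separated, we have $q_j=p_j$ and $q'_j=p'_j$ for $j\le r$, and the new overlap is separated too. The operation $\varphi$ exchanges the heights at $p_j$ and $p'_j$ for $k<j\le r$. It does not change $u_j$ and $v_j$ for $j\le k$, and these decide which positions less than $k$ are switching.
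\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem mono}
For a periodic overlap, $J$ has no exceptional height function. If $(\za,\zb)\in\Omega_m(S)$ has first switching position $k$, then it is exceptional if and only if the function $\zg$ determined by \textup{(\ref{eq ab})} has a switching position $j\le k-a$.
\end{lem}

\begin{proof}
Let $\zg\in\Omega_m(J)$ have first switching position $k$, and let $\varphi(\zg)=(\za,\zb)$. By Lemma \ref{lem pos},
\begin{equation}\label{eq incr}
\zg(i)<\zg(i+a)\qquad\text{for }1\le i\le k .
\end{equation}
We claim that
\begin{equation}\label{eq mono}
\za_j\ge\zg(j+a)\quad\text{and}\quad\zb_j\le\zg(j)\qquad\text{for }0\le j\le k .
\end{equation}

Let $n\ge1$ be least with $j+na>k$. Then $\za_j=\zg(j+na)$ by (\ref{eq ab}). The indices $j+a,\dots,j+(n-1)a$ lie between $1$ and $k$, so (\ref{eq incr}) gives $\zg(j+a)\le\zg(j+na)$.

If $b=\infty$, then $\zb_j=\zg(j)$. Otherwise let $n\ge0$ be largest with $j+nb\le k$, so that $\zb_j=\zg(j+nb)$. For $i=j+b,\dots,j+nb$, the inequality (\ref{eq incr}) reads $\zg(i)<\zg(i-b)$, because indices are taken modulo $a+b$. Hence $\zg(j+nb)\le\zg(j)$. This proves the claim.

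Thus passing from $\zg$ to $(\za,\zb)$ can only raise $u_0,\dots,u_k$ and lower $v_0,\dots,v_k$. By Lemma \ref{lem pos} and (\ref{eq incr}), each position less than $k$ fails to be switching for $\zg$ because of inequalities of the form $u_i>v_{i'}$ with $i,i'\le k$. These persist for $(\za,\zb)$. So $\zg$ is regular.

For the second statement, (\ref{eq ab}) and $a\le b$ give $\za_j=\zg(j+a)$ and $\zb_j=\zg(j)$ whenever $k-a<j\le k$. So $\zg$ has no switching position strictly between $k-a$ and $k$.
\end{proof}

\begin{lem}\label{lem iota}
No height function in the image of $\iota$ is regular.
\end{lem}

\begin{proof}
In the separated case we have $u_k=m$ and $v_k=0$ for $1\le k\le r$, as well as $v_0\le u_0$ and $v_{r+1}\le u_{r+1}$. Hence $u_0>0$ or $v_0<m$, and similarly at the other end. By Lemma \ref{lem pos} there is no switching position.

In the periodic case, let $(\za,\zb)$ lie in the image of $\iota$. Thus $\za$ is constant equal to $m$, and
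\[
\zb_1=\dots=\zb_a=0,\qquad \zb_0\ge\zb_{a+1}.
\]
Suppose that $(\za,\zb)$ is regular with first switching position $k$, and let $\zg=\varphi(\za,\zb)$. Lemma \ref{lem pos} shows that $k\ge a$. Since $k$ is also the first switching position of $\zg$, the inequalities (\ref{eq incr}) hold. So $\zg(i)<m$ for $1\le i\le k$, whereas $\zg(k+a)=m$. This forces $k\le b$, for otherwise $k-b$ would lie between $1$ and $k$ and denote the same tile as $k+a$.

By (\ref{eq ab}) we now have $\zg(j)=\zb_j$ for $1\le j\le k$, and in particular $\zg(a)=0$. Moreover $\zg(0)=\zb_0$ if $k<b$, and $\zg(0)=m$ if $k=b$. In both cases $\zg(0)\ge\zb_{a+1}$.

Finally $\zg(a+1)=\zb_{a+1}$. This is clear if $k>a$. If $k=a$, then $\zg(a+1)=m$, and also $\zb_{a+1}=m$ by Lemma \ref{lem pos}(b), because the position $a<r$ is switching for $(\za,\zb)$.

Therefore $\zg(a)\le\zg(1)$ and $\zg(a+1)\le\zg(0)$. By Lemma \ref{lem pos}(a), the position $0$ is switching for $\zg$. This contradicts $k\ge a\ge 1$.
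\end{proof}

\begin{lem}\label{lem bound}
If the overlap is periodic and $r>m(a-1)+1$, then every $\zg\in\Omega_m(J)$ has a switching position.
\end{lem}

\begin{proof}
Suppose that $\zg$ has none. Lemma \ref{lem pos} gives $\zg(1)<\zg(1+a)$. Applied to the position $i-1$, it also gives $\zg(i)<\zg(i+a-1)$ for $2\le i\le r$. Since $1+a+(m-1)(a-1)=m(a-1)+2\le r$, the heights at
\[
1,\quad 1+a,\quad 1+a+(a-1),\quad\dots,\quad 1+a+m(a-1)
\]
are strictly increasing. These are $m+2$ elements of $\{0,\dots,m\}$, which is impossible.
\end{proof}

\subsection{Bijection}
Let $\caln_m$ be the set of height functions on $\calg_{12}$ without switching position. Let $\cale_m$ be the set of exceptional height functions on $\calg_{34}$.

\begin{thm}\label{thm main}
Let $\calg_{12}$ be a pair of snake or band graphs, or a single snake or band graph, with a crossing overlap of length $r$, and let $m\ge1$.
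\begin{itemize}
\item[(a)] Suppose that the tracks lie in different components, or that the overlap is separated. Then $\varphi$ and $\iota$ give a bijection
\[
\Omega_m(\calg_{34})\ \sqcup\ \Omega_m(\calg_{56})\ \sqcup\ \calr_m\ \longrightarrow\ \Omega_m(\calg_{12}),
\]
where $\calr_m\subset\Omega_m(\calg_{12})$ is the set of height functions that are not regular and not in the image of $\iota$. We have $\calr_1=\emptyset$. If the tracks lie in different components, then $\calr_m\ne\emptyset$ for all $m\ge2$.
\item[(b)] Suppose that the overlap is a periodic self-overlap with shift $a\le r$. Then $\varphi$ is a bijection
\[
\Omega_m(\calg_{12})\setminus\caln_m\ \longrightarrow\ \Omega_m(\calg_{34})\setminus\cale_m .
\]
If $r>a$, then $\iota$ embeds $\Omega_m(\calg_{56})$ into $\cale_m$, and is onto $\cale_m$ for $m=1$. If $r>m(a-1)+1$, then $\caln_m=\emptyset$.
\end{itemize}
The map $\varphi$ preserves $w$, and $\iota$ multiplies $y$ by $y_{56}^m$. In particular, \textup{(\ref{eq2})} holds in case \textup{(a)} and \textup{(\ref{eq3})} holds in case \textup{(b)}.
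\end{thm}

\begin{proof}
By Lemma \ref{lem pos}, every height function on $\calg_{34}$ has a switching position.

(a) Either the overlap is separated, or $\calg_{12}=S$ and $\calg_{34}=J$. In the latter case $r>a$, by section \ref{sect periodic}. By Lemmas \ref{lem sep} and \ref{lem mono}, all of $\Omega_m(\calg_{34})$ is regular. The bijection now follows from (\ref{eq reg}) and Lemma \ref{lem iota}.

Suppose that the tracks lie in different components. Give height $1$ to the tiles in the component of $p$, and height $0$ to the other tiles. By Lemma \ref{lem pos} and Definition \ref{def overlap}(iv), this function has no switching position. For $m\ge2$ it gives no tile the height $m$, so it is not in the image of $\iota$. Thus it lies in $\calr_m$.

(b) Here $\calg_{12}=J$ and $\calg_{34}=S$. The bijection follows from (\ref{eq reg}) and Lemma \ref{lem mono}. The embedding is Lemma \ref{lem iota}, and the last assertion is Lemma \ref{lem bound}.

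It remains to show that for $m=1$ the image of $\iota$ contains every height function that is not regular. In the separated case, such a function has no switching position, by Lemma \ref{lem sep}. So $u_k=1$ and $v_k=0$ for $1\le k\le r$. The condition in Lemma \ref{lem pos}(a) becomes ``$u_0=1$ or $v_0=0$'', that is, $v_0\le u_0$. The other end is the same, so the function is in the image of $\iota$.

In the periodic case with $r>a$, all of $\Omega_1(J)$ is regular by Lemmas \ref{lem mono} and \ref{lem bound}. So it suffices to show that
\begin{equation}\label{eq count}
|\Omega_1(S)|=|\Omega_1(J)|+|\Omega_1(\calg_{56})| .
\end{equation}
Let $E_+=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, let $E_-$ be its transpose, and put $T=E_{\ze_1}\cdots E_{\ze_a}$. Then $|\Omega_1(A)|=\tr T$. By (\ref{eq signs}), the steps of $J$ between the vertices $1$ and $2a+1$ consist of two copies of $\ze_1,\dots,\ze_a$. Deleting one copy gives $B$, and deleting both gives $\calg_{56}$. Counting height functions by transfer matrices, we obtain a linear form $\lambda$ on $2\times2$ matrices with
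\[
|\Omega_1(J)|=\lambda(T^2),\qquad|\Omega_1(B)|=\lambda(T),\qquad|\Omega_1(\calg_{56})|=\lambda(I).
\]
Since $\det T=1$, we have $(\tr T)\,T=T^2+I$, and (\ref{eq count}) follows.
\end{proof}

\begin{remark}
The switching operation only permutes the heights of tiles with equal labels, according to inequalities that do not involve $m$. In the separated case, $\caln_m$ consists of the height functions with
\[
v_k\le v_{k+1}<u_k\le u_{k+1}\qquad\text{or}\qquad v_{k+1}\le v_k<u_{k+1}\le u_k
\]
for $0<k<r$, according to the sign of $c_k$, which satisfy the two end conditions of Lemma \ref{lem pos}. So the overlap carries two interlacing layers. For $m=1$ these layers cannot move, which is why the overlap disappears from the classical resolution.
\end{remark}

\begin{remark}\label{rem nogo}
For no crossing is there a union $\mathcal H$ of snake and band graphs with $|\Omega_m(\calg_{12})|=|\Omega_m(\calg_{34})|\pm|\Omega_m(\mathcal H)|$ for all $m\ge1$. Indeed, each of the three numbers is the Ehrhart polynomial of a lattice polytope, an order polytope \cite{St}, and so has constant term $1$.
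\end{remark}

\subsection{Bracelets}
There is one self-crossing in \cite{CS3} whose overlap has no ends. Let $J$ be a band graph with $d=a+b$ tiles, $1\le a\le b$, whose labeled diagram is invariant under rotation by $a$. We use the tracks $p_k=k+a$ and $p'_k=k$ and the positions $1\le k\le d$. All these positions are of the kind described in Lemma \ref{lem pos}(b). As before, the graphs $J^{(k)}$ are identified with a union $A\sqcup B$ of band graphs with $a$ and $b$ tiles.

\begin{prop}\label{prop brac}
The switching operation is an injection $\Omega_m(J)\to\Omega_m(A\sqcup B)$ that preserves $w$. Its image is the set of regular height functions. For $m=1$, the complement has two elements if $a=b$. Otherwise it has as many elements as $\Omega_1$ of the band graph with the same period and $b-a$ tiles.
\end{prop}

\begin{proof}
If $\zg\in\Omega_m(J)$ had no switching position, the differences $\zg(i+a)-\zg(i)$ would be all positive or all negative. But their sum is zero. Let $k$ be the first switching position. If $k=1$, then $\zg$ is regular. If $k>1$, then (\ref{eq incr}) holds up to duality, and the proof of Lemma \ref{lem mono}, restricted to $1\le j\le k$, shows that $\zg$ is regular. The last statement is the identity $\tr T^i\,\tr T^j=\tr T^{i+j}+\tr T^{j-i}$ for the transfer matrix $T\in SL_2$ of the period.
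\end{proof}

\section{Relation to perfect matchings}\label{sect 5}

For $m=1$, Theorem \ref{thm main} and Proposition \ref{prop brac} give a resolution with two terms in all cases except $r=a$. In that case both $\caln_1$ and $\cale_1$ may be nonempty. We now embed one of them into the other. Together with $\varphi$, this gives an explicit bijection for case (3) of \cite[Section 3.4]{CS3}, and for its analogue for snake graphs. As in the theorem of \cite{CS3}, the graphs in this section are unlabeled.

Let $m=1$ and $r=a$. An element of $\caln_1$ is $0$ on the tiles $1,\dots,a$ of $J$ and $1$ on the tiles $a+1,\dots,2a$. By Lemma \ref{lem mono}, an element of $\cale_1$ has first switching position $a$. So it is $1$ on $A$ and $0$ on the tiles $1,\dots,a$ of $B$. If $b=a$, it follows from Lemma \ref{lem pos}(a) that $\caln_1$ is empty and that $\cale_1$ has one element.

Otherwise delete the tiles $1,\dots,2a$ from $J$, and put $x_t=1-t$ and $x'_t=2a+t$. By Lemma \ref{lem pos}, the sets $\caln_1$ and $\cale_1$ correspond to the height functions on the remaining diagram with
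\[
(h(x_1),h(x'_1))=(0,1)\qquad\text{and}\qquad(h(x_1),h(x'_1))=(1,0),
\]
respectively. If $x_1=x'_1$, both sets are empty. If $x_1$ or $x'_1$ is frozen, then $\caln_1$ is empty and there is nothing to cancel.

In the remaining case, let $n$ be maximal such that $x_1,\dots,x_n,x'_1,\dots,x'_n$ are distinct tiles, and the steps from $x_t$ to $x_{t+1}$ and from $x'_t$ to $x'_{t+1}$ have the same sign for $t<n$. Along such steps, the pair $(h(x_t),h(x'_t))$ cannot pass directly between $(0,1)$ and $(1,0)$. If $h(x_t)=h(x'_t)$ for some $t\le n$, exchange the heights of the two sides before the first such $t$. This matches the elements of $\caln_1$ and $\cale_1$ that have such an index $t$. For the other elements, the pair is constant for $t\le n$. There are three cases.
\begin{enumerate}
\item The tiles $x_n$ and $x'_n$ are the two ends of the next arrow. Then exactly one of the two constant patterns is allowed, and one height function is left over.
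\item Both sides end, or the next two steps have the same sign and reach the same tile. Then the two patterns extend in the same way, and nothing is left over.
\item After completing an end if necessary, the next two steps have opposite signs. Suppose that $x_n\to x_{n+1}$ and $x'_n\leftarrow x'_{n+1}$. The pattern $(0,1)$ imposes no condition, whereas $(1,0)$ forces $h(x_{n+1})=1$ and $h(x'_{n+1})=0$. So exchanging the two sides embeds $\cale_1$ into $\caln_1$. What is left over is the set of height functions on the graph obtained by deleting $x_t,x'_t$ for $t\le n$ and adding an arrow $x_{n+1}\to x'_{n+1}$. For the opposite signs, the roles of $\caln_1$ and $\cale_1$ are interchanged.
\end{enumerate}
These are the three values of $\calg_{56}$ in \cite[Section 3.4, case (3)(b)]{CS3}: the empty graph up to sign, zero, and a graph with a sign.

\section{The sign of a self-crossing}\label{sect 6}

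Throughout this section, $\calg_{12}=J$ has a periodic crossing self-overlap with shift $a\le r$, and $\calg_{34}=S$. Thus $\ze_r=+$ and $\ze_{r+a}=-$. The tiles $i$ and $i+a$ have the same label for $1\le i\le r$. We call the labeling \emph{generic} if two tiles have the same label only when this is forced by these equalities.

\subsection{Absence of cancellation}

\begin{thm}\label{thm cancel}
Suppose that the labeling is generic. If $\zg\in\caln_m$, then no height function on $\calg_{34}$ has the weight $w(\zg)$. Consequently, in
\[
W_m(\calg_{12})-W_m(\calg_{34})=W(\caln_m)-W(\cale_m)
\]
the two terms on the right have no monomial in common. No bijection between subsets of $\Omega_m(\calg_{12})$ and $\Omega_m(\calg_{34})$ that preserves $w$ leaves fewer elements unmatched than $\varphi$.
\end{thm}

\begin{proof}
We call the set of vertices of $J$ with a given label a \emph{class}, and we give each frozen vertex a label of its own. By Lemma \ref{lem pos}, we have $\zg(i)<\zg(i+a)$ for $1\le i\le r$. So each class is a sequence $i,i+a,\dots,i+na$, in which all members but the last lie in $\{1,\dots,r\}$, and along which $\zg$ is strictly increasing. If $J$ is a band graph, then $r<d$. In all cases, therefore, $0$ and $r+1$ are last in their classes, while $a$ and $r+a+1$ are first in theirs.

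Suppose that a height function on $S$ has the weight $w(\zg)$. Then there is a unique bijection from the vertices of $S$ to those of $J$ that preserves labels and heights. We use it to regard $S$ as a second diagram on the vertices of $J$, on which $\zg$ is again a height function. We show that the two diagrams coincide. This is a contradiction, since $J$ is connected and $S$ is not.

Traverse both diagrams in the direction of the tracks. The \emph{type} of a step consists of the label of its initial vertex, its sign, and the label of its terminal vertex. The diagram $S\cong J^{(0)}$ arises from $J$ by exchanging two terminal vertices with equal labels. So $J$ and $S$ have the same number of steps of each type.

We first show that the steps of a given type have the same initial vertices in $J$ and in $S$. In $J$, the steps starting at $i$ and $i+a$ have the same type for $0<i<r$. So all steps starting in a class have the same type, unless the class contains $r$, and for such classes the assertion is clear.

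In the class of $r$ there are two types. In $J$, the members up to $r$ start steps of sign $+$ into the class of $r+1$. The members from $r+a$ on start steps of sign $-$ into the class of $r+a+1$. By Lemma \ref{lem pos}(c), one of the following holds.
\begin{itemize}
\item[-] $\zg(r+a+1)>\zg(r)$. Since $r+a+1$ is the lowest vertex in its class, no member up to $r$ can start a step of the second type in $S$.
\item[-] $\zg(r+a)>\zg(r+1)$. Since $r+1$ is the highest vertex in its class, no member from $r+a$ on can start a step of the first type in $S$.
\end{itemize}
In both cases the assertion follows by counting the steps of the two types.

In the same way, the steps of a given type have the same terminal vertices in $J$ and in $S$. Here the class with two types is that of $1$, and Lemma \ref{lem pos}(a) gives $\zg(a)>\zg(1)$ or $\zg(a+1)>\zg(0)$. In the first case no member up to $1$ can end a step of sign $+$ from the class of $a$. In the second case no member from $a+1$ on can end a step of sign $-$ from the class of $0$.

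Finally, fix a type, say of sign $+$. Let $s_1<s_2<\cdots$ be the heights of its initial vertices and $t_1<t_2<\cdots$ the heights of its terminal vertices. In $J$ the steps join $s_i$ to $t_i$, and Lemma \ref{lem pos}(b) gives
\[
s_1\le t_1<s_2\le t_2<\cdots .
\]
In $S$ they join $s_i$ to $t_{\pi(i)}$ for a permutation $\pi$ with $s_i\le t_{\pi(i)}$. So $\pi(i)\ge i$ for all $i$, and $\pi$ is the identity. The sign $-$ is symmetric. Hence the two diagrams coincide.

The remaining statements follow from Theorem \ref{thm main}(b).
\end{proof}

\subsection{Sharpness}
By Theorem \ref{thm main}, the difference $W_m(\calg_{12})-W_m(\calg_{34})$ of a self-crossing in the same direction has no negative coefficient if $r<a$. It has no positive coefficient if $r>m(a-1)+1$. Neither range can be enlarged.

\begin{thm}\label{thm sharp}
Let $\calg_{12}$ be a generically labeled snake graph with a periodic crossing self-overlap, and put $\Delta_m=W_m(\calg_{12})-W_m(\calg_{34})$.
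\begin{itemize}
\item[(a)] $\Delta_m$ has a negative coefficient. It has a positive coefficient if and only if $\caln_m\ne\emptyset$.
\item[(b)] Let $r>a$. If exactly one of $\ze_1,\dots,\ze_a$ is $+$, then $\Delta_m$ has no positive coefficient for any $m$. Otherwise $\Delta_m$ has coefficients of both signs for all sufficiently large $m$.
\item[(c)] For all positive integers $m,a,r$ with $a\le r\le m(a-1)+1$, there is such a snake graph for which $\Delta_m$ has coefficients of both signs.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Theorem \ref{thm cancel}, it suffices to show that $\cale_m\ne\emptyset$. Let $\za$ be constant equal to $m$. Let $\zb$ be $m$ on the tiles $j\le0$ of $B$ and $0$ on the tiles $j\ge1$. The first switching position of $(\za,\zb)$ is at least $a$. So $\zg=\varphi(\za,\zb)$ has $\zg(a)=0$ and $\zg(0)=m$. The position $0$ is then switching for $\zg$, and $(\za,\zb)$ is exceptional.

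(b) Let $n$ be the number of signs $+$ among $\ze_1,\dots,\ze_a$. We have $n\ge1$, since $\ze_a=+$. Suppose that $n=1$. Then $\ze_{a+1},\dots,\ze_{2a-1}$ are all $-$, so every height function satisfies $\zg(2a)\le\zg(a+1)$. An element of $\caln_m$ would satisfy the opposite strict inequality, by Lemma \ref{lem pos}(b) at the position $a$. Hence $\caln_m=\emptyset$.

Suppose that $n\ge2$. For $1\le j\le r+a$, let $\zg(j)$ be the number of signs $+$ among $\ze_1,\dots,\ze_{j-1}$. Extend $\zg$ by constants to the tiles on either side. This is a height function for all large $m$. For $1\le j\le r$ we have
\[
\zg(j+a)=\zg(j)+n>\zg(j+1),\qquad\text{and also}\qquad\zg(a)=n-1>\zg(1).
\]
Since $\zg$ is weakly increasing on $1,\dots,r+a$, Lemma \ref{lem pos} shows that $\zg\in\caln_m$.

(c) Take the tiles $0,\dots,r+a+1$, with $\ze_0=\ze_{r+a}=-$ and all other signs $+$. If $a=1$, then $r=1$, and the heights $0,0,1,1$ define an element of $\caln_m$. If $a\ge2$, put $\zg(0)=\zg(1)=0$,
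\[
\zg(j)=\min\Bigl(m,\Bigl\lceil\frac{j-a}{a-1}\Bigr\rceil\Bigr)\qquad(2\le j\le r+a),
\]
and $\zg(r+a+1)=\zg(r+a)$. The hypothesis $r\le m(a-1)+1$ says that $\zg(r)<m$. Hence $\zg(i+a-1)=\zg(i)+1$ for $2\le i\le r$, so no position $0<k<r$ is switching. The positions $0$ and $r$ are excluded by $\zg(a+1)>\zg(0)$ and $\zg(r+a+1)>\zg(r)$. Thus $\zg\in\caln_m$, and (a) applies.
\end{proof}

Theorem \ref{thm sharp} concerns the weight $w$. After specialization some terms may cancel, and we do not determine exactly when. The following examples show that both signs still occur for the weight $y$, and even for the plain number of covers. In both, $r>a$, so the second term of the classical resolution is negative.

\begin{example}
Let $m=2$, $a=3$ and $r=4$. Let $\calg_{12}$ have nine tiles with labels $0,1,2,3,1,2,3,1,4$ and with the conditions
\[
h_0\ge h_1\le h_2\ge h_3\le h_4\le h_5\ge h_6\le h_7\ge h_8 .
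\]
Then $\calg_{34}$ is given by $\za_1\le\za_2\ge\za_3\le\za_1$ and $\zb_0\ge\zb_1\le\zb_2\ge\zb_3\le\zb_4\ge\zb_5$.

The monomial $y_1^3y_2^2y_3^2y_4^2$ occurs twice for $\calg_{12}$, with $h=000012222$ and $h=001111122$. It occurs once for $\calg_{34}$, with $(\za,\zb)=(111,001122)$. The monomial $y_0^2y_1y_2y_3$ occurs once for $\calg_{12}$, with $h=200001110$. It occurs twice for $\calg_{34}$, with $(111,200000)$ and $(000,201110)$. So $Z_2(\calg_{12})-Z_2(\calg_{34})$ has coefficients of both signs.
\end{example}

\begin{example}
Let $\calg_{12}$ be the zigzag snake graph with labels $1,2,1,2,1$, so that $a=2$ and $r=3$. Then $\calg_{34}$ consists of a zigzag band graph with two tiles and a zigzag snake graph with three tiles, and
\[
|\Omega_m(\calg_{12})|-|\Omega_m(\calg_{34})|=\binom{m+5}{5}-(m+1)\binom{m+3}{3}=\frac{m(m-11)}{20}\binom{m+3}{3}.
\]
This is negative for $1\le m\le10$ and positive for $m\ge12$.
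\end{example}

\begin{thebibliography}{MSW}

\bibitem[BKK]{BKK} E. Banaian, W. Kang and E. Kelley, Skein relations for punctured surfaces, arXiv:2409.04957.

\bibitem[BOSZ]{BOSZ} A. Burcroff, N. Ovenhouse, R. Schiffler and S. W. Zhang, Higher $q$-continued fractions, arXiv:2408.06902.

\bibitem[CS1]{CS} \.I. \c{C}anak\c{c}\i{} and R. Schiffler, Snake graph calculus and cluster algebras from surfaces, \emph{J. Algebra} 382 (2013), 240--281.

\bibitem[CS2]{CS2} \.I. \c{C}anak\c{c}\i{} and R. Schiffler, Snake graph calculus and cluster algebras from surfaces II: Self-crossing snake graphs, arXiv:1407.0500.

\bibitem[CS3]{CS3} \.I. \c{C}anak\c{c}\i{} and R. Schiffler, Snake graph calculus and cluster algebras from surfaces III: Band graphs and snake rings, arXiv:1506.01742. We use the numbering of the arXiv version.

\bibitem[CaSc]{CaSc} \.I. \c{C}anak\c{c}\i{} and S. Schroll, Lattice bijections for string modules, snake graphs and the weak Bruhat order, arXiv:1811.06064.

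\bibitem[F]{F} S. Fomin, Loop-erased walks and total positivity, \emph{Trans. Amer. Math. Soc.} 353 (2001), 3563--3583.

\bibitem[GV]{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} 58 (1985), 300--321.

\bibitem[KL]{KL} W. Kang and Y. Lei, Higher $q$-continued fractions and dimers on band graphs, arXiv:2606.21923.

\bibitem[LP1]{LP} T. Lam and P. Pylyavskyy, Cell transfer and monomial positivity, arXiv:math/0505273.

\bibitem[LP2]{LP2} T. Lam and P. Pylyavskyy, $P$-partition products and fundamental quasi-symmetric function positivity, arXiv:math/0609249.

\bibitem[MOSZ]{MOSZ} G. Musiker, N. Ovenhouse, R. Schiffler and S. W. Zhang, Higher dimer covers on snake graphs, \emph{Algebr. Comb.} 9 (2026), 131--159.

\bibitem[MSW]{MSW2} G. Musiker, R. Schiffler and L. Williams, Bases for cluster algebras from surfaces, \emph{Compos. Math.} 149 (2013), 217--263.

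\bibitem[MW]{MW} G. Musiker and L. Williams, Matrix formulae and skein relations for cluster algebras from surfaces, arXiv:1108.3382.

\bibitem[St]{St} R. P. Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} 1 (1986), 9--23.

\bibitem[Ts]{Ts} M. Tsironis, Skein relations on punctured surfaces, arXiv:2512.24447.

\end{thebibliography}

\end{document}
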